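\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\tE}{\widetilde{\mathcal E}}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\tV}{\widetilde V}
\newcommand{\tl}{\widetilde\lambda}
\newcommand{\D}{\mathscr D_c}
\newcommand{\Hc}{\mathscr H_c}
\newcommand{\Res}{\mathscr R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\LARGE Normalized Solutions of Nonlinear Dirac Equations:\\[4pt]
the Nonrelativistic Limit in the Optimal Range of Exponents}
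\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}: {\small We study the problem
\[
\begin{cases}
-ic\,\alpha\cdot\nabla u+mc^2\beta u-\Gamma*(K|u|^\kappa)K|u|^{\kappa-2}u-P|u|^{s-2}u=\omega u,\\
\int_{\R^3}|u|^2dx=1
\end{cases}
\]
for large speed of light $c$. Chen, Ding, Guo and Wang found solutions converging to those of a nonlinear Schr\"odinger equation when $s\le 8/3$ and $\kappa<7/3$, and later work reached $s<3$ for a pure power. We show that these upper bounds can be deleted from their existence theorem, and that there are infinitely many families of solutions. Convergence to a ground state holds throughout the mass-subcritical range of the limit equation, also for potentials that do not decay. We then construct solutions in the mass-supercritical range $10/3<s<6$ and prove that the exponent $6$ is optimal. For power-like weights and Riesz kernels, we determine exactly which $H^1$-subcritical exponents give such families for every $m>0$. At a positive nondegenerate limit, the upper spinor converges at the exact rate $c^{-2}$.}

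\medskip
\noindent{\bf AMS} Subject Classification: 35Q40, 35J50, 58E05.

\section{Introduction}

The subject of this paper is the constrained Dirac equation
\begin{equation}\tag*{$(NDE)_c$}
\D u-V[u]u=\omega u,\qquad \int_{\R^3}|u|^2dx=1,
\end{equation}
for $u=(f,g):\R^3\to\C^2\times\C^2$ and $\omega\in\R$. With $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ the Pauli matrices,
\[
\D=-ic\,\alpha\cdot\nabla+mc^2\beta=\begin{pmatrix}mc^2&-ic\,\sigma\cdot\nabla\\-ic\,\sigma\cdot\nabla&-mc^2\end{pmatrix}.
\]
The self-consistent potential is $V=V_1+V_2$, where
\[
V_1[u]=P|u|^{s-2},\qquad V_2[u]=\Gamma*(K|u|^\kappa)\,K|u|^{\kappa-2}.
\]

\subsection{Motivations}

Equation $(NDE)_c$ is modelled on the Dirac--Slater equation, which couples a nonlocal Coulomb term to a local exchange term. When $c\to\infty$ and $mc^2-\omega\to\lambda$, one expects $g$ to vanish and $f$ to approach a solution of
\begin{equation}\tag{$NSE$}
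-\frac1{2m}\Delta h+\lambda h=V[h]h,\qquad \int_{\R^3}|h|^2dx=1 .
\end{equation}
Esteban and S\'er\'e \cite{ES} proved a result of this kind for the Dirac--Fock equations. For $(NDE)_c$ it is due to Chen, Ding, Guo and Wang \cite{CDGW}, who assume that $2<s\le8/3$, $2\le\kappa<7/3$, and that $P,K$ vanish at infinity. They ask about potentials without decay, about $s>8/3$, and about the speed of convergence.

Coti Zelati and Nolasco \cite{CN} treated autonomous nonlinearities with $s\le 8/3$. For $P\equiv1$ and $K\equiv0$, Chen, Ding and Guo \cite{CDG} covered $2<s<3$ and showed that the energy converges at the rate $c^{-2}$. Multiple bound states are studied in \cite{CGY}, and uniqueness and asymptotic expansions for the Dirac--Coulomb system in \cite{CGZ}. Wang and Chang considered the weight $|x|^{-b}$ with $s<3-b$ in \cite{WC1}. In \cite{WC2} they added a repulsive power of any order, by means of a truncation and $L^\infty$ estimates.

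To our knowledge, all results on normalized solutions of $(NDE)_c$ keep the attractive power below $3$, the critical exponent of the form domain $H^{1/2}(\R^3)$. This number plays no role in $(NSE)$, whose thresholds are $10/3$ and $6$. At fixed frequency and with constant coefficients, the range $s<6$ was reached by Choi, Hong and Seok \cite{CHS} for the pseudo-relativistic equation, and by Boussa\"id and Comech \cite{BC} for the Soler model. Both constructions perturb a nondegenerate Schr\"odinger ground state. No such nondegeneracy is known for general $P$, $K$ and $\Gamma$. Our aim is to reach the Schr\"odinger thresholds without it.

\subsection{Main Results}

Throughout the paper,
\[
s>2,\quad\kappa\ge2,\quad0<\tau<3,\quad 0\le P,K\in L^\infty(\R^3),\quad \Gamma\in L_w^{3/\tau}(\R^3)\text{ is positive and even}.
\]
Evenness makes the problem variational, and is implicit in \cite{CDGW}. One of $P,K$ may vanish identically. That term and its exponents are then omitted from every hypothesis. The energy of $(NSE)$ is $\E=T-\N$, where $\N=\N_1+\N_2$ and
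\[
T(h)=\frac1{2m}\int|\nabla h|^2,\qquad \N_1(h)=\frac2s\int V_1[h]|h|^2,\qquad \N_2(h)=\frac1\kappa\int V_2[h]|h|^2 .
\]
A \emph{ground state} is a minimizer of $\E$ under the constraint $\|h\|_2=1$. We call $h$ \emph{positive} if $h=\varphi z$ with $\varphi>0$ and $z\in\C^2$ a constant unit vector. The scaling exponents of the two nonlinear terms are
\[
\theta_1=\tfrac32(s-2),\qquad\theta_2=3\kappa-6+\tau ,
\]
and $\theta_j=2$ is the mass-critical value. Each theorem uses some of the following assumptions.

\begin{itemize}
\item[(Sub)] $s<6$ and $\kappa<6-\tau$.
\item[(Van)] $P(x)\to0$ and $K(x)\to0$ as $|x|\to\infty$.
\item[(Rad)] $P$, $K$ and $\Gamma$ are radial.
\item[(Mon)] $P$, $K$ and $|x|^\tau\Gamma$ are nonincreasing along each ray from the origin.
\item[(LR)] One term has long range: for large $|x|$, either $P\gtrsim|x|^{-a}$ with $\theta_1+a<2$, or $K\gtrsim|x|^{-b}$ and $\Gamma\gtrsim|x|^{-\tau}$ with $\theta_2+2b<2$.
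\end{itemize}

\begin{definition}
A \emph{nonrelativistic family} consists of a solution $(u_c,\omega_c)\in(H^1\cap L^\infty)\times\R$ of $(NDE)_c$ for each sufficiently large $c$, such that every sequence $c_n\to\infty$ has a subsequence along which
\[
\lambda_c:=mc^2-\omega_c\to\lambda\in(0,\infty),\qquad u_c\to(h,0)\ \text{ in }H^1\cap L^\infty .
\]
The pair $(h,\lambda)$ then solves $(NSE)$, and is called a \emph{limit} of the family. Two families are counted as different only if they have no limit in common.
\end{definition}

\begin{theorem}\label{T1}
Let $s>2$, $\kappa\ge2$ and $0<\tau<3$ be arbitrary. Assume {\rm(LR)}, and either {\rm(Van)} or {\rm(Rad)}. Then for every $m>0$ there are infinitely many nonrelativistic families.
\end{theorem}

The assumptions $(K_1)$, $(P_1)$, $(P_2)$ of \cite{CDGW} imply (Van) and (LR): take $\eps=1/|x|$ in their condition $P(x)\ge C\eps^\mu P(\eps x)$, where $\mu<2-\theta_1$. Their assumption $(\Gamma_1)$ is the case $\theta_2=1$. So \cite[Theorem 1.1]{CDGW} holds for every $s$ for which $(P_2)$ makes sense, and for all $\kappa$ and $\tau$. The next result extends \cite[Theorem 1.2]{CDGW}.

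\begin{theorem}\label{T2}
Let $\theta_1<2$ and $\theta_2<2$, that is, $s<10/3$ and $\kappa<(8-\tau)/3$. Let $P=P_\infty+P_0$ and $K=K_\infty+K_0$, where all four functions are nonnegative, $P_\infty,K_\infty$ are $\mathbb Z^3$-periodic, and $P_0,K_0$ vanish at infinity. Suppose that $e:=\inf_{\|h\|_2=1}\E(h)<0$, which is true under {\rm(LR)} or if $P_\infty\not\equiv0$. Then there is a nonrelativistic family whose limits are all ground states.
\end{theorem}

We turn to the mass-supercritical range.

\begin{theorem}\label{T3}
Assume {\rm(Sub)}, and let $\Gamma$ be of positive type, that is, $\int(\Gamma*v)v\ge0$ for real $v\in C_c^\infty$. Let $m>0$ be arbitrary.
\begin{itemize}
\item[(a)] If {\rm(Rad)} and {\rm(Mon)} hold and $\max\{\theta_1,\theta_2\}>2$, there are infinitely many nonrelativistic families.
\item[(b)] Let {\rm(Van)} hold and $10/3<s<6$. Suppose that $P\not\equiv0$ is Lipschitz, with $|\nabla P|\le CP^{1-\delta}$ for some $\delta\in[0,1]$ such that $\delta(\theta_1-2)<1$. Suppose also that $K=O(|x|^{-b})$ with $\theta_2<2<\theta_2+2b$. Then there is a nonrelativistic family whose limits are all positive.
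\end{itemize}
\end{theorem}

Part (b) needs no symmetry, monotonicity or smallness of $P$ and $K$. For $s<4$ one may take $\delta=1$, and $\delta=1/4$ is allowed for all $s<6$. The next theorem shows where existence stops.

\begin{theorem}\label{T4}
\begin{itemize}
\item[(a)] Suppose that $\theta_1,\theta_2\le2$, $P\lesssim|x|^{\theta_1-2}$ and $K\lesssim|x|^{\theta_2/2-1}$. Then there is no nonrelativistic family when $m$ is small.
\item[(b)] Assume {\rm(Mon)}, $s\ge6$ and $\kappa\ge6-\tau$. Then, for all $m,c>0$ and $|\omega|<mc^2$, the equation $\D u-V[u]u=\omega u$ has no nonzero solution in $H^1\cap L^\infty$.
\end{itemize}
\end{theorem}

A positive solution $h=\varphi z$ of $(NSE)$ lies on the orbit $\mathcal O=\{\varphi z':|z'|=1\}$. We call it \emph{nondegenerate} if the linearization of the two equations in $(NSE)$ with respect to $(h,\lambda)$ has kernel $T_h\mathcal O\times\{0\}$ in $H^1\times\R$.

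\begin{theorem}\label{T5}
Let $(h,\lambda)$ be the limit of a nonrelativistic family $u_c=(f_c,g_c)$ along a sequence $c\to\infty$. The following hold for large $c$ in that sequence.
\begin{itemize}
\item[(a)] For $0<\delta<\sqrt{2m\lambda}$ we have $|f_c(x)|+c|g_c(x)|\le C_\delta e^{-\delta|x|}$. Moreover, $cg_c\to-\frac i{2m}\sigma\cdot\nabla h$ in $H^1$.
\item[(b)] If $h$ is positive and nondegenerate, then
\[
C^{-1}c^{-2}\le\dist_{H^1}(f_c,\mathcal O)\le Cc^{-2},\qquad|\lambda_c-\lambda|\le Cc^{-2}.
\]
If each $f_c$ is a real radial function times $e_1=(1,0)$, nondegeneracy among such functions suffices.
\end{itemize}
\end{theorem}

For the standard examples, these theorems give necessary and sufficient conditions.

\begin{corollary}\label{C6}
\begin{itemize}
\item[(a)] Let $P=(1+|x|)^{-a}$, $K=(1+|x|)^{-b}$ and $\Gamma=|x|^{-\tau}$, with $a,b\ge0$, and assume {\rm(Sub)}. Nonrelativistic families exist for every $m>0$ if and only if
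\[
2\notin[\theta_1,\theta_1+a]\cap[\theta_2,\theta_2+2b],
\]
and then there are infinitely many.
\item[(b)] Let $P\equiv1$, $K\equiv0$ and $s>2$. Nonrelativistic families exist for every $m>0$ if and only if $s<6$ and $s\ne10/3$. For one of them, $f_c$ converges in $H^1$ to a positive radial solution of $(NSE)$ at the exact rate $c^{-2}$.
\end{itemize}
\end{corollary}

The main step is to truncate the nonlinearity and reduce the Dirac energy to a functional on a fixed sphere in $H^1$, which converges to the truncated Schr\"odinger energy in $C^2$. Second-order convergence lets us carry Morse index bounds from one problem to the other. These bounds take the place of nondegeneracy.

Several ingredients come from earlier work. The maximization over the negative spectral subspace follows \cite{BJ,No,CN,CDGW}, and truncation was used for normalized Dirac problems in \cite{WC2}. Theorem \ref{T3} relies on the minimax theorems of \cite{BCJS} and the linking of \cite{BV}. The use of the Morse index to bound normalized solutions follows \cite{CJS}; see also \cite{CJ}. Theorems \ref{T4}(b) and \ref{T5}(b) have pseudo-relativistic counterparts in \cite{CHS} and \cite{CHS2}.

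Section 2 collects estimates. Section 3 proves Theorems \ref{T1}--\ref{T3}, and Section 4 proves the remaining statements. Two technical lemmas are proved in the Appendix.

\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item $\|\cdot\|_p$ is the $L^p$ norm, and $\langle\cdot,\cdot\rangle$ is the real part of the $L^2$ product. All spaces are regarded as real.
\item $H=H^1(\R^3,\C^2)$, with $\|h\|^2=T(h)+\|h\|_2^2$. We identify $h$ with $(h,0)$.
\item $S=\{h\in H:\|h\|_2=1\}$ and $S_R=\{h\in S:\|h\|<R\}$.
\item For a function $\Phi$ on $S$, $d\Phi$ and $D^2\Phi$ are the derivatives of its $0$-homogeneous extension, restricted to $T_hS$. The class $C^{2,\gamma}$ refers to some unspecified $\gamma>0$.
\item $u_t(x)=t^{3/2}u(tx)$.
\item $\mathcal Z$ is the closure in $L^{3/2}+L^\infty$ of the bounded compactly supported functions. Each $W\in\mathcal Z$ defines a compact form on $H^1$, and $\|1_{|x|>L}W\|_{\mathcal Z}\to0$ as $L\to\infty$.
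\end{itemize}

\section{Preliminary Results}

Put $\Hc=\D-mc^2$ and $t_c(\xi)=\sqrt{m^2c^4+c^2|\xi|^2}-mc^2$. The spectral subspaces of $\D$ give $H^{1/2}(\R^3,\C^4)=E^+\oplus E^-$. The operator $\Hc$ acts as the Fourier multiplier $t_c$ on $E^+$, and as $-t_c-2mc^2$ on $E^-$.

\emph{Radial convention.} When {\rm(Rad)} is the hypothesis in use, we restrict all spaces to the spinors
\[
\Big(\varphi(|x|)e_1,\ i\psi(|x|)\frac{\sigma\cdot x}{|x|}e_1\Big),\qquad\varphi,\psi\text{ real},
\]
so that $H$ consists of the functions $\varphi(|x|)e_1$. These spinors have radial modulus. The class is preserved by $\D$, by real radial Fourier multipliers, and by real radial potentials. Hence critical points within the class solve the full equations. In this case $H$ embeds compactly in $L^p$ for $2<p<6$.

Let $r_\tau=6/(6-\tau)$. The weak Young inequality \cite{LL} gives $|\int(\Gamma*v)w|\le C\|v\|_{r_\tau}\|w\|_{r_\tau}$. For $h\in S$ we also have
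\begin{equation}\label{GN}
\int|x|^{-a}|h|^s\le C\|\nabla h\|_2^{\theta_1+a},\qquad\big\||x|^{-b}|h|^\kappa\big\|_{r_\tau}^2\le C\|\nabla h\|_2^{\theta_2+2b},
\end{equation}
provided $0\le a<2$, $\theta_1+a\le s$, and $0\le b<1$, $\theta_2+2b\le2\kappa$, respectively. Indeed, split off the factor $(|h|/|x|)^a$ or $(|h|/|x|)^b$ by H\"older's inequality, and apply the Hardy and Gagliardo--Nirenberg inequalities. In particular, (Sub) gives $\N_j\le CT^{\theta_j/2}$ on $S$.

Fix a smooth concave function $\zeta$ on $[0,\infty)$ which equals $t$ on $[0,1]$ and is constant on $[2,\infty)$. For $M\ge1$ put $\zeta_M=M\zeta(\cdot/M)$ and $\N^M(u)=\N(\zeta_M(|u|))$. A \emph{truncation} is a functional
\[
\tN=\chi\circ\N^M,\qquad\chi\in C^\infty([0,\infty)),\quad\chi(0)=0,\quad0<\chi'\le1 .
\]
Its derivative is $2\langle F(u),\cdot\rangle$, where
\begin{equation}\label{tV}
F(u)=\tV[u]u,\qquad\tV[u]=\chi'(\N^M(u))\,V[\zeta_M(|u|)]\,\frac{\zeta_M(|u|)\zeta_M'(|u|)}{|u|}.
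\end{equation}
The last factor is $1$ where $u=0$. Note that $0\le\tV[u]\le V[u]$. On $S$ we set
\[
\tE=T-\tN,\qquad\tl(h)=\langle F(h),h\rangle-T(h),
\]
and we define $\lambda(h)$ in the same way without truncation. At a critical point, these are the Lagrange multipliers. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{L1}
Every truncation is of class $C^2$ on $H^{1/2}$, and the following hold on sets bounded in $L^2$.
\begin{itemize}
\item[(i)] $\tV[u]\in\mathcal Z$ and $\tV[u]\le C$. The form $d^2\tN(u)$ is compact, and $|d^2\tN(u)[v,v]|\le C\|v\|_2^2$. Thus $F$ is Lipschitz in $L^2$.
\item[(ii)] For some $\gamma>0$, $\|\tV[u]-\tV[w]\|_{\mathcal Z}+\|d^2\tN(u)-d^2\tN(w)\|\le C\|u-w\|_2^\gamma$. The second norm is that of forms on $H^{1/2}$.
\item[(iii)] Under {\rm(Van)} or {\rm(Rad)}, if $h_n\rightharpoonup h$ in $H$, then $\tV[h_n]\to\tV[h]$ in $\mathcal Z$ and $d^2\tN(h_n)\to d^2\tN(h)$ in the norm of forms on $H$.
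\end{itemize}
\end{lemma}

\begin{lemma}\label{L2}
Assume {\rm(Sub)}.
\begin{itemize}
\item[(i)] On bounded subsets of $H$, $\N$ is of class $C^{2,\gamma}$, and $\N^M\to\N$ in $C^2$ as $M\to\infty$.
\item[(ii)] $V:H\to\mathcal Z$ is continuous. For some $p>3/2$, it maps bounded sets to bounded subsets of $L^p+L^\infty$.
\item[(iii)] Under {\rm(Van)} or {\rm(Rad)}, the maps $\N$, $d\N$, $d^2\N$ send weakly convergent sequences in $H$ to norm convergent ones.
\end{itemize}
\end{lemma}

\begin{lemma}\label{L3}
Let $h\in H^1$ solve $-\frac1{2m}\Delta h+\lambda h=Wh$, with $\lambda\ge0$ and $\|W\|_{L^p+L^\infty}\le B$ for some $p>3/2$. Then $\|h\|_\infty\le C(m,p,B)\|\nabla h\|_2$.
\end{lemma}

\begin{proof}
We have $|h|\le G*((|W|+1)|h|)$, where $G$ is the kernel of $(1-\Delta/2m)^{-1}$. It lies in $L^q$ for $1\le q<3$. Fix $0<\eps<2/3-1/p$. For $q\ge6$, Young's inequality gives $\|h\|_{\tilde q}\le C\|h\|_q$ with $1/\tilde q=\max\{1/q-\eps,0\}$. Start from $q=6$ and iterate.
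\end{proof}

For $0<\lambda<2mc^2$ and $k^2=2m\lambda-\lambda^2/c^2$, the identity $\D^2=-c^2\Delta+m^2c^4$ gives
\begin{equation}\label{res}
\Res_c(\lambda):=(\Hc+\lambda)^{-1}=\Big(m+m\beta-\frac\lambda{c^2}-\frac ic\,\alpha\cdot\nabla\Big)(-\Delta+k^2)^{-1}.
\end{equation}
Let $\Res_\infty(\lambda)=\operatorname{diag}((\lambda-\Delta/2m)^{-1},0)$. For $c\le\infty$, let $Q_{c,\lambda}$ be the convolution kernel of $\Res_c(\lambda)$.

\begin{lemma}\label{L4}
Let $c\to\infty$, $\lambda_c\to\lambda>0$, and $0\le\delta<\sqrt{2m\lambda}$.
\begin{itemize}
\item[(i)] $\Res_c(\lambda_c)\to\Res_\infty(\lambda)$ in $\mathcal L(L^2,H^1)$, and $e^{\delta|x|}Q_{c,\lambda_c}\to e^{\delta|x|}Q_{\infty,\lambda}$ in $L^1\cap L^{4/3}$. In the latter norm the two lower rows are $O(1/c)$.
\item[(ii)] If $u_c=\Res_c(\lambda_c)F(u_c)$ for a fixed truncation and $u_c\to u$ in $L^2$, then $u=\Res_\infty(\lambda)F(u)$ and $u_c\to u$ in $H^1\cap L^\infty$.
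\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{res}. Indeed, $m+m\beta=\operatorname{diag}(2m,0)$, and the kernel $e^{-k|x|}/(4\pi|x|)$ and its gradient are $O(e^{-k|x|}(|x|^{-1}+|x|^{-2}))$. In (ii), $F(u_c)\to F(u)$ in $L^2$, so $u_c$ converges in $H^1$. Then $F(u_c)$ is bounded in $L^6$ and converges in $L^4$. Convolution with the kernels gives uniform convergence.
\end{proof}

\begin{lemma}\label{L5}
Let $u=Q*(Wu)$, where $\|u\|_\infty$, $\|W\|_\infty$ and $\|e^{\delta|x|}Q\|_1$ are at most $B$. If $|W|\le1/(2B)$ for $|x|\ge L$, then $|u(x)|\le2B^3e^{\delta(L-|x|)}$.
\end{lemma}

\begin{proof}
The weight $w=\min\{e^{\delta|x|},n\}$ satisfies $w(x)\le e^{\delta|x-y|}w(y)$. Hence $\|wu\|_\infty\le B^3e^{\delta L}+\frac12\|wu\|_\infty$. Let $n\to\infty$.
\end{proof}

Under (Mon), a change of variables gives
\begin{equation}\label{dil}
\N_j(u_t)\ge t^{\theta_j}\N_j(u)\qquad(t\ge1).
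\end{equation}

\begin{lemma}\label{L6}
Assume {\rm(Mon)}, and let $u,h\in H^1\cap L^\infty$.
\begin{itemize}
\item[(i)] If $\D u-V[u]u=\omega u$ with $|\omega|<mc^2$, then $\langle-ic\,\alpha\cdot\nabla u,u\rangle\ge\theta_1\N_1(u)+\theta_2\N_2(u)$.
\item[(ii)] If $-\frac1{2m}\Delta h+\lambda h=\rho V[h]h$ with $\lambda,\rho>0$, then $2T(h)\ge\rho(\theta_1\N_1(h)+\theta_2\N_2(h))$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), $u$ is the convolution of a kernel in $L^{4/3}$ with $V[u]u\in L^4$. So $u$ and $V[u]$ vanish at infinity, and $u$ decays exponentially by Lemma \ref{L5}. The equation then gives $x_ju\in H^1$. Hence $t\mapsto u_t$ has a derivative $\dot u\in L^2$ at $t=1$. Near $t=1$ we have $\N(u_t)=\N^M(u_t)$ for large $M$. Therefore \eqref{dil} yields $2\langle V[u]u,\dot u\rangle\ge\sum_j\theta_j\N_j(u)$.

Let $A$ be a symmetric differential operator with constant coefficients, homogeneous of degree $d$, such that $Au\in L^2$. Differentiating $\langle Au,u_t\rangle=t^d\langle Au,u_{1/t}\rangle$ gives $2\langle Au,\dot u\rangle=d\langle Au,u\rangle$. Pairing the equation with $2\dot u$ proves (i). The same argument proves (ii).
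\end{proof}

\section{The existence of normalized solutions}

\subsection{Maximization problem}

Fix a truncation and a radius $R$. We first eliminate the negative spectral component.

\begin{proposition}\label{P1}
For large $c$ there are an even functional $\Phi_c\in C^{2,\gamma}(S_R)$ and maps $U_c:S_R\to H^{1/2}$, $\Lambda_c:S_R\to\R$ with $\|U_c(h)\|_2=1$, such that:
\begin{itemize}
\item[(i)] $\|\Phi_c-\tE\|_{C^2(S_R)}\to0$ as $c\to\infty$, and $\|U_c(h)-h\|_2+|\Lambda_c(h)-\tl(h)|\le C/c$;
\item[(ii)] for $u=U_c(h)$, $\ \|(\Hc+\Lambda_c(h))u-F(u)\|_{H^{-1/2}}\le C_c\|d\Phi_c(h)\|$;
\item[(iii)] for fixed $c$, if $U_c(h_n)$ converges in $H^{1/2}$, then $h_n$ converges in $H$.
\end{itemize}
Moreover, $\Phi_c$ is invariant under the translations that preserve $P$ and $K$.
\end{proposition}

\begin{proof}
Let $\Upsilon_\pm=\big(\frac12\pm\frac{mc^2}{2(mc^2+t_c)}\big)^{1/2}$ be the Foldy--Wouthuysen coefficients, and define
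\[
\widehat{J_ch}=\Big(\frac{1+|\xi|^2/2m}{1+t_c}\Big)^{1/2}\Big(\Upsilon_+\hat h,\ \Upsilon_-\frac{\sigma\cdot\xi}{|\xi|}\hat h\Big).
\]
Then $J_c:H\to E^+$ is an isomorphism, and $\langle(\Hc+1)J_ch,J_ch\rangle=\|h\|^2$. Since $|\xi|^2/2m=t_c+t_c^2/(2mc^2)$, we have
\[
0\le\frac1{1+t_c}-\frac1{1+|\xi|^2/2m}\le\frac1{2mc^2}.
\]
Also $1-\Upsilon_+\le\Upsilon_-\le(t_c/2mc^2)^{1/2}$. It follows that
\begin{equation}\label{J}
\|J_ch-h\|_2\le Cc^{-1}\|h\|.
\end{equation}

For $h\in S_R$ and $\eta\in E^-$ with $\|\eta\|_2\le1/2$, set
\[
U(h,\eta)=(1-\|\eta\|_2^2)^{1/2}\frac{J_ch}{\|J_ch\|_2}+\eta,\qquad T_c(h)=\frac{\|h\|^2}{\|J_ch\|_2^2}-1\ge0 .
\]
Write $\|\eta\|_-^2=-\langle\Hc\eta,\eta\rangle\ge2mc^2\|\eta\|_2^2$. In these variables, the energy $\mathcal I(u)=\langle\Hc u,u\rangle-\tN(u)$ is
\[
\mathcal G(h,\eta)=(1-\|\eta\|_2^2)T_c(h)-\|\eta\|_-^2-\tN(U(h,\eta)).
\]
By Lemma \ref{L1}(i), the first and second derivatives of the last term are bounded uniformly in $c$, when $h$ is measured in $H$ and $\eta$ in $L^2$. Hence, for large $c$,
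\[
\partial_\eta^2\mathcal G\le-\|\cdot\|_-^2,\qquad\mathcal G(h,\eta)-\mathcal G(h,0)\le C\|\eta\|_2-\|\eta\|_-^2 .
\]
So $\mathcal G(h,\cdot)$ has a unique maximizer $\eta(h)$, and $\|\eta(h)\|_2+\|\eta(h)\|_-^2\le Cc^{-2}$. The maximizer is interior, and it is $C^{1,\gamma}$ in $h$ by the implicit function theorem. Define
\[
\Phi_c(h)=\mathcal G(h,\eta(h)),\qquad U_c(h)=U(h,\eta(h)),\qquad\Lambda_c(h)=\langle F(u)-\Hc u,u\rangle\big|_{u=U_c(h)}.
\]
The symmetries of $\Phi_c$ follow from the uniqueness of $\eta(h)$. We have
\[
d\Phi_c=\partial_h\mathcal G,\qquad D^2\Phi_c=\partial_h^2\mathcal G-\partial_h\partial_\eta\mathcal G\,(\partial_\eta^2\mathcal G)^{-1}\partial_\eta\partial_h\mathcal G,
\]
and the last product is $O(c^{-2})$. By \eqref{J}, $T_c-T=O(1/c)$ in $C^2(S_R)$. If $\|\eta\|_2\le Cc^{-2}$, then $U(\cdot,\eta)$ differs from the inclusion by $O(1/c)$ in $C^2(S_R,L^2)$. Together with Lemma \ref{L1}(i),(ii), this proves (i).

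Finally, $U$ is a local parametrization of $\{u\in H^{1/2}:\|u\|_2=1\}$. Its inverse is
\[
u\mapsto\big(J_c^{-1}u^+/\|J_c^{-1}u^+\|_2,\ u^-\big),
\]
which gives (iii). For fixed $c$, this inverse has bounded derivative on $U_c(S_R)$. Since $\partial_\eta\mathcal G=0$, the tangential derivative of $\mathcal I$ at $u$ is at most $C_c\|d\Phi_c(h)\|$. The residual in (ii) equals $\frac12d\mathcal I(u)$ on tangent vectors, and vanishes on $u$. This proves (ii).
\end{proof}

Thus a critical point of $\Phi_c$ gives a normalized solution of the truncated Dirac equation, with $\omega=mc^2-\Lambda_c$. If $0<\Lambda_c<2mc^2$, then \eqref{res} shows that it lies in $H^1\cap L^\infty$. The next lemma gives compactness both at fixed $c$ and as $c\to\infty$.

\begin{lemma}\label{L7}
Let $Y\subset S_R$ be closed in $H$. Suppose that there are $\lambda_0,L>0$ such that
\begin{equation}\label{tail}
\tl(h)\ge\lambda_0,\qquad\int_{|x|>L}\tV[h]|v|^2\le\frac12\big(T(v)+\lambda_0\|v\|_2^2\big)\qquad(h\in Y,\ v\in H^1).
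\end{equation}
\begin{itemize}
\item[(i)] For large $c$, every sequence $h_n\in Y$ with $d\Phi_c(h_n)\to0$ has a convergent subsequence.
\item[(ii)] Let $c_n\to\infty$, and let $h_n\in Y$ be critical for $\Phi_{c_n}$. Along a subsequence, $h_n$ converges in $H$ to a critical point $h$ of $\tE$, and $U_{c_n}(h_n)\to h$ in $H^1\cap L^\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i) put $c_n=c$. Write
\[
u_n=U_{c_n}(h_n),\quad\lambda_n=\Lambda_{c_n}(h_n),\quad\Res_n=\Res_{c_n}(\lambda_n),\quad W_n=1_{|x|>L}\tV[u_n].
\]
By \eqref{tail}, Lemma \ref{L1}(ii) and Proposition \ref{P1}(i), we have $\|W_n^{1/2}\Res_\infty(\lambda_n)W_n^{1/2}\|\le2/3$ once $c_n$ is large. Since $W_n\le C$, Lemma \ref{L4}(i) gives
\begin{equation}\label{BS}
\|W_n^{1/2}\Res_nW_n^{1/2}\|_{L^2\to L^2}\le3/4
\end{equation}
for $c_n\ge c_0$, where $c_0$ does not depend on the points $h_n\in Y$.

By Proposition \ref{P1}(ii), $u_n=\Res_nF(u_n)+o(1)$ in $H^{1/2}$. Pass to a subsequence such that $\lambda_n\to\lambda>0$, and $z_n=u_n-u\to0$ weakly in $H^{1/2}$ and strongly in $L^2_{\rm loc}$. Then $\Res_n$ converges in $\mathcal L(L^2,H^1)$ to an operator that is also bounded from $H^{-1/2}$ to $H^{1/2}$. The functions
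\[
F(u_n)-W_nz_n=\tV[u_n]\,(u+1_{|x|\le L}z_n)
\]
are bounded in $L^2$ and have uniformly small tails. So they are precompact in $H^{-1/2}$. Hence $z_n-\Res_nW_nz_n$ is precompact in $H^{1/2}$. It tends weakly to zero, and therefore strongly. Multiplying by $W_n^{1/2}$ and using \eqref{BS}, we get $W_n^{1/2}z_n\to0$ in $L^2$. Thus $z_n\to0$ in $H^{1/2}$, and (i) follows from Proposition \ref{P1}(iii).

In case (ii), Lemma \ref{L4}(ii) shows that $u=h$ is a critical point of $\tE$ with multiplier $\lambda$, and that $u_n\to h$ in $H^1\cap L^\infty$. Moreover $h_n\to h$ in $L^2$, and $T(h_n)=\langle F(h_n),h_n\rangle-\tl(h_n)\to T(h)$. So $h_n\to h$ in $H$.
\end{proof}

We can now remove the truncation. Let $G=\{0\}$, or $G=\mathbb Z^3$ if $P$ and $K$ are periodic. The group $G$ acts by translations.

\begin{proposition}\label{P2}
Assume {\rm(Sub)}. Let $\mathcal C\subset S_{R-1}$ be a nonempty compact set of critical points of $\E$ with positive multipliers. Suppose that for each $r\in(0,1)$ there is $\eps>0$ such that every even $\Phi\in C^{2,\gamma}(S_R)$ with $\|\Phi-\E\|_{C^2(S_R)}<\eps$ satisfies
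\begin{equation}\label{pers}
\inf\{\|d\Phi(h)\|:\ h\in S,\ \dist(h,G\mathcal C)\le r\}=0 .
\end{equation}
Then there is a nonrelativistic family whose limits all lie in $\mathcal C$.
\end{proposition}

\begin{proof}
We use the truncations $\tN=\N^M$. Since $0\le\tV\le V$, Lemmas \ref{L2}(ii) and \ref{L3} give a bound $\|h\|_\infty\le M_0$ for all critical points $h\in S_R$ of $\tE$ with $\tl(h)\ge0$. The constant $M_0$ does not depend on $M$.

Let $2\lambda_0=\min_{\mathcal C}\lambda$ and $Y=\{h\in S:\dist(h,\mathcal C)\le r\}$. The set $V[\mathcal C]$ is compact in $\mathcal Z$. By Lemma \ref{L2}, \eqref{tail} therefore holds for all small $r$ and all large $M$. Given such an $r$, fix $M>M_0+1$ so large that also $\|\tE-\E\|_{C^2(S_R)}<\eps/2$ and $|\tl-\lambda|\le r$ on $S_R$.

For large $c$, \eqref{pers} applies to $\Phi_c$. After translations by $G$, Lemma \ref{L7}(i) gives a critical point $h_c\in Y$. Put $u_c=U_c(h_c)$. By Lemma \ref{L7}(ii) and Proposition \ref{P1}(i), for $c\ge c(r)$,
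\[
\|u_c\|_\infty\le M_0+1,\qquad\|u_c-h_c\|_2+|\Lambda_c(h_c)-\lambda(h_c)|\le2r .
\]
In particular, $u_c$ solves $(NDE)_c$.

Now choose $c_j\uparrow\infty$ with $c_j\ge c(1/j)$, and use $r=1/j$ for $c_j\le c<c_{j+1}$. Along subsequences, $u_c\to h\in\mathcal C$ in $L^2$ and $\Lambda_c(h_c)\to\lambda(h)$. Lemma \ref{L4}(ii), applied with the truncation $\N^{M_0+1}$, gives convergence in $H^1\cap L^\infty$.
\end{proof}

\subsection{Minimization problem}

\begin{lemma}\label{L8}
Assume {\rm(LR)}. For all $n\ge0$ and $\delta>0$, there is an odd continuous map $\mathbb S^n\to S$ on whose image $\E(h)<0$, $\|h\|_\infty<1$ and $\N(h)<\delta$.
\end{lemma}

\begin{proof}
Let $h$ range over the $L^2$ unit sphere of an $(n+1)$-dimensional space of smooth functions $\varphi(|x|)e_1$ supported in $1<|x|<2$. As $t\to0$, we have $T(h_t)=O(t^2)$, $\|h_t\|_\infty\to0$ and $\N(h_t)\to0$, uniformly in $h$. By (LR), either $\N_1(h_t)\gtrsim t^{\theta_1+a}$, or
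\[
\N_2(h_t)\gtrsim t^{\theta_2+2b}\iint_{|x-y|>Ct}|h(x)|^\kappa|h(y)|^\kappa\,dx\,dy\gtrsim t^{\theta_2+2b}.
\]
In either case the exponent is less than $2$.
\end{proof}

\noindent[\textbf{Proof of Theorem \ref{T2}}]
Lemma \ref{L8} gives $e<0$ under (LR). If $P_\infty\not\equiv0$, then $P_\infty(\cdot/t)$ tends weakly-$*$ to its positive mean as $t\to0$. So $\N_1(h_t)\gtrsim t^{\theta_1}$, and again $e<0$.

Condition (Sub) holds, and $\E$ is coercive on $S$ by \eqref{GN}. Take $G=\mathbb Z^3$ if $P_0=K_0=0$, and $G=\{0\}$ otherwise. We check, by the method of Lions \cite{Li}, that minimizing sequences are precompact modulo $G$.

Let $q=\min\{s/2,\kappa\}>1$. For $w\in S$ and $0<t<1$,
\[
\E(tw)\ge t^2\E(w)+(t^2-t^{2q})\N(w)>t^2e .
\]
The last inequality is strict because $\N(w)=0$ implies $\E(w)>0>e$. Let $h_n\rightharpoonup h$ be minimizing. Apply the Brezis--Lieb lemma to $|h_n|^s$ in $L^1$ and to $|h_n|^\kappa$ in $L^{r_\tau}$. Since $|h_n-h|^\kappa\rightharpoonup0$ in $L^{r_\tau}$, we obtain $\E(h_n)=\E(h)+\E(h_n-h)+o(1)$. This excludes $0<\|h\|_2<1$. If $\|h\|_2=1$, then $\N(h_n)\to\N(h)$, and so $h_n\to h$ in $H$. It remains to exclude $h=0$.

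We have $\liminf\N(h_n)\ge-e>0$. By Lions' vanishing lemma, suitable integer translates of a subsequence have a nonzero weak limit. This settles the periodic case. In the other case, let $\E_\infty\ge\E$ be the energy with weights $P_\infty,K_\infty$. If $h_n\rightharpoonup0$, then $\E_\infty(h_n)=\E(h_n)+o(1)$, so $\inf_S\E_\infty=e$. By the periodic case, $\E_\infty$ has a minimizer $w$. Then $|w|e_1$ is also a minimizer, and $|w|>0$ by the maximum principle. Hence $\E(w)<\E_\infty(w)=e$, which is impossible.

The set of ground states is therefore $G\mathcal C$ for some compact set $\mathcal C$. On it, $\lambda(h)\ge\N(h)-T(h)=-e>0$. For $r>0$, the infimum $e_r$ of $\E$ on $\{\dist(h,G\mathcal C)\ge r/2\}$ exceeds $e$. Suppose that $|\Phi-\E|<(e_r-e)/3$. Ekeland's principle on $\{\dist(h,G\mathcal C)\le r\}$ gives almost minimizers of $\Phi$ in the interior, and hence \eqref{pers}. Proposition \ref{P2} completes the proof.\qed

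\subsection{Critical points at negative levels}

Without (Sub), the bound $M_0$ is not available. We look instead for solutions of small amplitude, and find them through their large Morse index. We use the following classical fact; see \cite{Ch,Gh}.

\begin{lemma}\label{L9}
Let $\Phi\in C^2(S_R)$ be even and bounded below. Suppose that $\{\Phi\le a\}$ is closed in $H$ and that the Palais--Smale condition holds in it. Suppose also that, at each critical point in $\{\Phi\le a\}$, the form $D^2\Phi$ is coercive on a closed subspace of codimension at most $n$. Then there is no odd continuous map $\mathbb S^{n+1}\to\{\Phi<a\}$.
\end{lemma}

\begin{proof}
Suppose that such a map has image in $\{\Phi<a'\}$ with $a'<a$, and work modulo $\pm1$. The critical set in $\{\Phi\le a\}$ is compact, and the Hessians there are Fredholm. The Marino--Prodi theorem \cite{MP} gives an arbitrarily $C^2$-close function $\Psi$ that satisfies the Palais--Smale condition in $\{\Psi\le a'\}$ and has only nondegenerate critical points there. Their indices are at most $n$. By Morse theory, $H^{n+1}(\{\Psi\le a'\}/\pm;\mathbb Z_2)=0$. However, the odd map pulls back the $(n+1)$-st power of the class of the double cover to the generator of $H^{n+1}(\R P^{n+1};\mathbb Z_2)$. This is a contradiction.
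\end{proof}

\noindent[\textbf{Proof of Theorem \ref{T1}}]
\textbf{Choice of the truncation.} Take $M=1$ and $q=\min\{s/2,\kappa\}$, and fix $\vartheta\in(1/q,1)$. Choose a smooth function $\chi_1$ with $\chi_1(t)=t$ on $[0,1]$, such that $t\chi_1'/\chi_1$ takes values in $[\vartheta,1]$ and equals $\vartheta$ for $t\ge2$. For small $\delta>0$, put $\chi=\delta\chi_1(\cdot/\delta)$. In this paragraph, constants do not depend on $\delta$.

Since $\N^M$ is bounded on $S$,
\[
T\le\tN\le C\delta^{1-\vartheta}\qquad\text{on }\{\tE\le0\}.
\]
Let $w=\zeta(|h|)$. Both $w$ and $V[w]$ are bounded, and $|\{|h|>1\}|\le CT(h)^3$ by Sobolev's inequality. So \eqref{tV} gives
\[
\langle F(h),h\rangle\ge\chi'(\N(w))\Big(\int V[w]w^2-CT(h)^3\Big)\ge q\vartheta\,\tN(h)-CT(h)^3 .
\]
With $\mu=(q\vartheta-1)/2$ and $\delta$ small, we conclude that
\begin{equation}\label{mult}
\tl\ge\mu\tN\qquad\text{on }\{\tE\le0\}.
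\end{equation}
By Lemma \ref{L3}, critical points in $\{\tE\le0\}$ satisfy $\|h\|_\infty\le CT(h)^{1/2}<1$ if $\delta$ is small. Fix such a $\delta$, and fix $R$ with $\{\tE\le0\}\subset S_{R-1}$.

\textbf{An index bound.} On $Z=\{\tE\le0,\ \tN\ge\delta/2\}$ we have $\tl\ge\mu\delta/2$. Moreover,
\[
\tfrac12D^2\tE(h)[v,v]=T(v)+\tl(h)\|v\|_2^2-\tfrac12d^2\tN(h)[v,v].
\]
By Lemma \ref{L1}, the forms $d^2\tN(h)$ with $h\in S_R$ are compact and range over a precompact set. Hence, for some $n$, the Hessians $D^2\tE(h)$ with $h\in Z$ are uniformly coercive on subspaces of codimension at most $n$. By Proposition \ref{P1}(i), the same holds for $D^2\Phi_c$ when $c$ is large.

\textbf{Existence.} Lemma \ref{L8} gives $\eps>0$ and an odd map $\mathbb S^{n+1}\to\{\tE\le-3\eps\}$. The set $Y=\{\tE\le-\eps\}$ satisfies \eqref{tail} with $\lambda_0=\mu\eps$, by \eqref{mult} and Lemma \ref{L1}(iii). For large $c$, the set $\{\Phi_c\le-2\eps\}$ lies in $Y$, and the odd map takes values in $\{\Phi_c<-2\eps\}$. By Lemmas \ref{L7}(i) and \ref{L9}, $\Phi_c$ has a critical point $h_c\in Y\setminus Z$.

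By Lemma \ref{L7}(ii), $u_c=U_c(h_c)$ converges along subsequences in $H^1\cap L^\infty$. Each limit $h$ satisfies
\[
\|h\|_\infty<1,\qquad\eps\le\N(h)=\tN(h)\le\delta/2,\qquad\tl(h)\ge\mu\eps .
\]
So $\|u_c\|_\infty<1$ and $\N(u_c)<\delta$ for all large $c$. Then $\tV[u_c]=V[u_c]$, and we have a nonrelativistic family. Repeating the construction with a new $\delta<\eps$, and so on, gives infinitely many.\qed

\subsection{Critical points at positive levels}

We use \cite[Theorems 1.5 and 1.12]{BCJS} in the following form. For $\rho\in[\frac12,2]$, let $\Psi_\rho=A-\rho B$ be even and of class $C^{2,\gamma}$ on bounded subsets of $H$. Assume that $B\ge0$ and that $A(h)\to\infty$ as $\|h\|\to\infty$. Consider one of the following classes of continuous maps into $S$, assumed nonempty:
\begin{itemize}
\item paths with prescribed endpoints, in which case $d=1$;
\item maps on $[0,1]\times\mathbb S^n$ that are odd in the second variable and prescribed on $\{0,1\}\times\mathbb S^n$, in which case $d=n+2$.
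\end{itemize}
Suppose that, for each $\rho$, the minimax value exceeds the maximum of $\Psi_\rho$ on the prescribed boundary values. Then for almost every $\rho$ there are a bounded sequence $h_k\in S$ and numbers $\eps_k\to0$ with the following properties. The values $\Psi_\rho(h_k)$ tend to the minimax value, $d\Psi_\rho(h_k)\to0$, and the form $D^2\Psi_\rho(h_k)+\eps_k\|\cdot\|^2$ has Morse index at most $d$ on $T_{h_k}S$.

\medskip
\noindent[\textbf{Proof of Theorem \ref{T3}}]
Put $\E_\rho=T-\rho\N$ for $\rho\in[\frac12,2]$.

\textbf{Step 1: the minimax classes.} In case (b), apply \eqref{GN} with $b$ replaced by a number slightly above $1-\theta_2/2$. This gives $\N=o(T)$ on $S$ as $T\to0$. Fix $t_*>0$ such that $\N\le t_*/4$ on $\{T=t_*\}$. Concentrating a function at a point where $P>0$ makes $\E_{1/2}$ tend to $-\infty$, because $\theta_1>2$. We use the paths from a fixed point with $T<t_*/4$ to a fixed point with $T>t_*$ and $\E_{1/2}<0$.

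In case (a), let $t_*>0$ be arbitrary. By Lemma \ref{L2}(iii), there is a closed subspace $H'\subset H$ of some finite codimension $n\ge1$ such that $\N\le t_*/4$ on $H'\cap S\cap\{T=t_*\}$. Fix $j$ with $\theta_j>2$. By (Rad) and (Mon), the weight in $\N_j$ is positive near the origin. So for each $w\ne0$ we have $\N_j(w_t)>0$ for large $t$, and then $\N_j(w_t)\gtrsim t^{\theta_j}$ by \eqref{dil}.

Identify $\mathbb S^n$ with the $L^2$ unit sphere of an $(n+1)$-dimensional subspace of $H$. We prescribe the boundary values $w\mapsto w_{t_0}$ and $w\mapsto w_{t_1}$. Here $t_0$ is so small that $T<t_*/4$, and $t_1$ is so large that $T>t_*$ and $\E_{1/2}<0$. Every map in the class meets $H'\cap\{T=t_*\}$. This follows from the parametrized Borsuk--Ulam theorem, as in \cite[Lemma 2.3]{BV}: an odd map $[0,1]\times\mathbb S^n\to\R^n$ has a common zero with any even function that is negative on $\{0\}\times\mathbb S^n$ and positive on $\{1\}\times\mathbb S^n$. Both maps are assumed continuous, and parity refers to the second variable.

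In both cases, $\E_\rho<t_*/4$ on the boundary values, and the minimax value is at least $t_*/2$. The geometry survives any perturbation smaller than $t_*/8$ in the uniform norm. The perturbed minimax values lie in a fixed interval $[b_1,b_2]$, with $b_1=t_*/4$.

Call $h\in S$ \emph{$\eps$-critical} for $\Psi$ if $\|d\Psi(h)\|\le\eps$, if $b_1-\eps\le\Psi(h)\le b_2+\eps$, and if $D^2\Psi(h)+\eps\|\cdot\|^2$ has index at most $d$.

\textbf{Step 2: compactness.} \emph{Let $h_k$ be bounded and $\eps_k$-critical for $\E_{\rho_k}$, with $\eps_k\to0$ and $\rho_k\to\rho$. Then a subsequence converges to a $0$-critical point of $\E_\rho$ with positive multiplier. In case (b), the limit is positive.}

We may assume that $h_k\rightharpoonup h$ and $\rho\int V[h_k]|h_k|^2-T(h_k)\to\lambda$. By Lemma \ref{L2}(iii), $-\frac1{2m}\Delta h+\lambda h=\rho V[h]h$, and the form
\[
\mathfrak q(v)=T(v)+\lambda\|v\|_2^2-\tfrac\rho2d^2\N(h)[v,v]
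\]
has index at most $d+1$ on $H$. Put $p=\Re(\bar h\cdot v)/|h|$, with $p=0$ where $h=0$. Then
\begin{equation}\label{hess}
\begin{split}
\tfrac12d^2\N(h)[v,v]={}&\int V[h]|v|^2+\int\big((s-2)V_1[h]+(\kappa-2)V_2[h]\big)p^2\\
&+\kappa\int\Gamma*(K|h|^{\kappa-1}p)\,K|h|^{\kappa-1}p .
\end{split}
\end{equation}
The last two terms are nonnegative. So $\mathcal A=-\frac1{2m}\Delta+\lambda-\rho V[h]$ also has index at most $d+1$ on $H$. This forces $\lambda\ge0$. If $h=0$, then $\lambda=-\lim T(h_k)\le-b_1$, which is impossible. Thus $h\ne0$, and $h$ is bounded by Lemma \ref{L3}. We now exclude $\lambda=0$.

In case (b), $\mathcal A$ acts identically on the four real components, and its index is at most $2$. Hence $\mathcal A\ge0$. So each component of $h$ is a multiple of the positive ground state of $\mathcal A$, and $h=\varphi z$ is positive. If $\lambda=0$, then $\varphi$ is superharmonic. Thus $\varphi\gtrsim1/|x|$ at infinity, which contradicts $\varphi\in L^2$.

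In case (a), write $h=\varphi(r)e_1$ and suppose that $\lambda=0$. Then $y=r\varphi\in L^2(0,\infty)$ is a nontrivial solution of $-y''=2m\rho V[h]y$. If $y$ had a last zero, then $|y|$ would be positive and concave beyond it, and so not in $L^2$. Hence $y$ oscillates. By Sturm's theorem, $\mathcal A$ has infinite index on radial functions, a contradiction.

Thus $\lambda>0$. Since $T(h_k)+\lambda\to\rho\int V[h]|h|^2=T(h)+\lambda\|h\|_2^2$, the convergence is strong. The level and the index bound pass to the limit.

\textbf{Step 3: an a priori bound.} \emph{The $0$-critical points of $\E_\rho$, for $\rho\in[\frac12,2]$, all lie in some $S_{R_0}$.}

Suppose that $T=T(h)\to\infty$ along a sequence of such points; we omit the index. Then
\begin{equation}\label{level}
\rho\N(h)=T+O(1).
\end{equation}
By Step 2, applied to constant sequences, each $h$ is bounded and has a positive multiplier $\lambda$.

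\emph{Case (a).} Write $h=w_{\sqrt T}$, so that $T(w)=1$. Along a subsequence, $w\to w^*$ in $L^p$ for $2<p<6$. If $w^*\ne0$, choose $t$ with $\N_j(w^*_t)>0$. Then \eqref{dil} gives $\N_j(h)\gtrsim T^{\theta_j/2}$, contrary to \eqref{level}. Hence $w^*=0$. By scaling, $\N_i(h)=o(T)$ whenever $\theta_i\le2$. Let $\theta$ be the smallest of the exponents $\theta_i$ that exceed $2$. Lemma \ref{L6}(ii) and \eqref{level} give $2T\ge\theta T-o(T)$, a contradiction.

\emph{Case (b).} Here $h=\varphi z$, $\N_2(h)=o(T)$, and $\rho\N_1(h)=T+o(T)$. For a bounded real Lipschitz function $\psi$, the equation gives
\begin{equation}\label{IMS}
T(\psi\varphi)+\lambda\|\psi\varphi\|_2^2=\rho\int V[\varphi]\psi^2\varphi^2+\frac1{2m}\int|\nabla\psi|^2\varphi^2 .
\end{equation}
Together with \eqref{hess}, this yields
\[
\mathfrak q(\psi h)\le\mathfrak p(\psi):=\frac1{2m}\int|\nabla\psi|^2\varphi^2-\rho(s-2)\int P\varphi^s\psi^2 .
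\]
Since $\mathfrak q$ has index at most $2$, the form $\mathfrak p$ cannot be negative on three functions with disjoint supports.

Let $\ell=T^{\nu-1/2}$, where $\nu>0$ is small. Take a smooth partition $\sum\psi_i^2=1$ whose supports have diameter at most $\ell$, with $\sum|\nabla\psi_i|^2\le C\ell^{-2}$. The supports of those $\psi_i$ with $\mathfrak p(\psi_i)<0$ lie in at most two balls of radius $2\ell$. Summing $\mathfrak p(\psi_i)\ge0$ over the other indices shows that the integral of $P\varphi^s$ outside these balls is $O(\ell^{-2})=o(T)$.

Merge the two balls if their centres are within $16\ell$. We obtain at most two balls $B(x_i,r)$, with $2\ell\le r\le18\ell$, such that the balls $B(x_i,4r)$ are disjoint. Apply \eqref{IMS} with $\psi=0$ on $\bigcup B(x_i,r)$ and $\psi=1$ outside $\Omega=\bigcup B(x_i,2r)$. This gives
\[
\int_{\R^3\setminus\Omega}\big(|\nabla\varphi|^2+\lambda\varphi^2+P\varphi^s\big)=o(T).
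\]

Choose a smooth compactly supported vector field $X$ equal to $x-x_i$ on $B(x_i,2r)$, with $|X|\le C\ell$ and $|DX|\le C$. Since $\varphi\in H^2$, we may multiply the equation by $X\cdot\nabla\varphi+\frac32\varphi$ and integrate by parts. On $\Omega$ we have $DX=I$, and the terms containing $\lambda$ cancel. Therefore
\begin{equation}\label{poh}
T=\frac{\theta_1}2\rho\N_1(h)+o(T)+O\Big(\ell\int|\nabla P|\varphi^s\Big)+O\big(\ell\,T^{1/2}\|V_2[\varphi]\varphi\|_2\big).
\end{equation}
By H\"older's inequality,
\[
\int|\nabla P|\varphi^s\le C\Big(\int P\varphi^s\Big)^{1-\delta}\Big(\int\varphi^s\Big)^\delta\le CT^{1+\delta(\theta_1-2)/2}.
\]
Next, $\theta_2<2$ implies $\kappa<8/3$ and $\tau/3+\kappa/6<1$. So $\Gamma*|w|^\kappa$ is bounded in $L^\infty$, and $|w|^{\kappa-1}$ in $L^2$, for $w\in S$ with $T(w)=1$. The bound depends on $\Gamma$ only through its weak norm. Rescaling gives $\|V_2[\varphi]\varphi\|_2\le CT^{\theta_2/2}$.

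For small $\nu$, both error terms in \eqref{poh} are thus $o(T)$. We get $T=\frac{\theta_1}2T+o(T)$, which contradicts $\theta_1>2$.

\textbf{Step 4: passage to the Dirac equation.} Let $\mathcal C$ be the set of $0$-critical points of $\E$. It is compact by Steps 2 and 3. Take $R=R_0+3$, and let $\Phi$ be as in Proposition \ref{P2}. Choose a smooth cutoff $\psi$ equal to $1$ on $[0,R_0+1]$ and to $0$ on $[R_0+2,\infty)$. On $S$, define
\[
\Psi_\rho(h)=\E_\rho(h)+\psi(\|h\|)\,(\Phi-\E)(h).
\]
Extend the last term to $H$ by $0$-homogeneity and a cutoff in $\|h\|_2$, and add $\|h\|_2^2-1$ to $\Psi_\rho$. The theorem quoted above then applies if $\eps<t_*/8$. For almost every $\rho$, it gives a bounded sequence $h_k$ of $o(1)$-critical points of $\Psi_\rho$.

If $\|h_k\|\ge R_0+2$ along a subsequence, these points are $o(1)$-critical for $\E_\rho$. That contradicts Steps 2 and 3. So, for large $k$, $h_k$ lies in $S_R$ and is $C(\eps+|\rho-1|)$-critical for $\E$. Taking $\Phi=\E$ and using Step 2, we see that $\mathcal C\ne\emptyset$.

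For general $\Phi$, Step 2 gives $\dist(h_k,\mathcal C)\le r$ when $\eps$ and $|\rho-1|$ are small in terms of $r$. Near such points $\Psi_\rho=\Phi+(1-\rho)\N$, so $\limsup\|d\Phi(h_k)\|\le C|\rho-1|$. Letting $\rho\to1$ proves \eqref{pers}.

Proposition \ref{P2} now gives a family with limits in $\mathcal C$, which proves (b). In case (a), these limits have energy in $[t_*/4,b_2]$, and $t_*$ is arbitrary. So there are infinitely many families.\qed

\section{Nonrelativistic Limits of the Normalized Solutions}

With $\lambda=mc^2-\omega$, the equation for $u=(f,g)$ reads
\begin{align}
-ic\,\sigma\cdot\nabla g&=(V[u]-\lambda)f,\label{up}\\
-ic\,\sigma\cdot\nabla f&=(2mc^2-\lambda+V[u])g.\label{low}
\end{align}

\noindent[\textbf{Proof of Theorem \ref{T4}}]
(a) Use \eqref{GN} with $a=2-\theta_1$ and $b=1-\theta_2/2$. Any limit $(h,\lambda)$ satisfies
\[
\frac1{2m}\|\nabla h\|_2^2+\lambda=\int V[h]|h|^2\le C_0\|\nabla h\|_2^2,
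\]
where $C_0$ does not depend on $m$. If $2mC_0\le1$, this contradicts $\lambda>0$.

(b) The hypotheses say that $\theta_1\ge s$ and $\theta_2\ge2\kappa$. By \eqref{up} and Lemma \ref{L6}(i),
\[
2\int(V[u]-\lambda)|f|^2=\langle-ic\,\alpha\cdot\nabla u,u\rangle\ge s\N_1(u)+2\kappa\N_2(u)=2\int V[u]|u|^2 .
\]
Since $\lambda>0$, we get $f=0$. Then \eqref{up} gives $g=0$.\qed

\medskip
\noindent[\textbf{Proof of Theorem \ref{T5}}]
(a) The potentials $W_c=V[u_c]$ converge uniformly to $V[h]$, which vanishes at infinity. Also $u_c=Q_{c,\lambda_c}*(W_cu_c)$. Lemmas \ref{L4}(i) and \ref{L5} give $|u_c|\le Ce^{-\delta|x|}$. The two lower rows of the same identity then give $|g_c|\le Cc^{-1}e^{-\delta|x|}$. By \eqref{low},
\begin{equation}\label{g}
g_c=-\frac i{2mc}\sigma\cdot\nabla f_c+\frac{\lambda_c-W_c}{2mc^2}\,g_c ,
\end{equation}
and the last term is $O(c^{-3})$ in $L^2$. So $cg_c$ has the stated limit in $L^2$. By \eqref{up}, $\sigma\cdot\nabla(cg_c)$ also converges in $L^2$.

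(b) For the lower bound, note that
\[
\dist_{L^2}(f_c,\mathcal O)\ge1-\|f_c\|_2\ge\tfrac12\|g_c\|_2^2=\frac{\|\nabla h\|_2^2+o(1)}{8m^2c^2}.
\]

For the upper bound, use the truncation $\N^M$ with $M>\|h\|_\infty+1$. Let $F^\uparrow$ denote the upper half of $F$. Substituting \eqref{g} into \eqref{up} gives
\begin{equation}\label{f}
-\frac1{2m}\Delta f_c+\lambda_cf_c-F^\uparrow(u_c)=O(c^{-2})\quad\text{in }H^{-1}.
\end{equation}
Let $h_c$ be a point of $\mathcal O$ nearest to $f_c$ in $H^1$. Then $v=f_c-h_c$ tends to $0$ and is orthogonal to $T_{h_c}\mathcal O$. Put $\mu=\lambda_c-\lambda$ and $\bar g=-\frac i{2mc}\sigma\cdot\nabla h_c\in H^1$.

When $s<3$, the map $F$ need not have a Lipschitz derivative, so we use the positivity of $h=\varphi z$. Harnack's inequality and the interior gradient estimate give $|\nabla\varphi|\le C\varphi$. Hence
\[
\varphi\le|(h_c,\bar g)|\le(1+Cc^{-2})\varphi .
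\]
Each $V_j[u]$ is monotone and homogeneous in $|u|$. So $F^\uparrow(h_c,\bar g)-F(h_c)=O(c^{-2})$ in $L^2$. By \eqref{g} and Lemma \ref{L1}(i),(ii), we also have, in $H^{-1}$,
\begin{align*}
F^\uparrow(f_c,g_c)-F^\uparrow(f_c,\bar g)&=O(c^{-3}+c^{-1}\|v\|),\\
F^\uparrow(f_c,\bar g)-F^\uparrow(h_c,\bar g)&=dF(h_c)v+o(\|v\|).
\end{align*}
Subtract the equation for $h_c$ from \eqref{f}, and use $2\langle h_c,v\rangle=-\|g_c\|_2^2-\|v\|_2^2$. We obtain
\[
\mathcal L(v,\mu):=\Big(-\frac1{2m}\Delta v+\lambda v-dF(h_c)v+\mu h_c,\ \langle h_c,v\rangle\Big)=O(c^{-2})+o(\|v\|).
\]
The operator $\mathcal L:H^1\times\R\to H^{-1}\times\R$ is a compact perturbation of an isomorphism. By nondegeneracy, it is bounded below on the pairs $(v,\mu)$ with $v\perp T_{h_c}\mathcal O$. The bound is uniform on $\mathcal O$ by $U(2)$-invariance. In the radial situation, $h_c=h$ and $v$ is a real radial function times $e_1$, so only such pairs are needed. Hence $\|v\|+|\mu|\le Cc^{-2}$.\qed

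\medskip
\noindent[\textbf{Proof of Corollary \ref{C6}}]
In (a), conditions (Rad) and (Mon) hold, and $\Gamma$ is of positive type. If $2$ lies in both intervals, Theorem \ref{T4}(a) applies. Otherwise, either one interval lies to the left of $2$ and Theorem \ref{T1} applies, or one lies to the right and Theorem \ref{T3}(a) applies.

In (b), Theorem \ref{T4} excludes $s=10/3$ and $s\ge6$. For the other exponents, let $\varphi_\lambda$ be the positive radial solution of $-\frac1{2m}\Delta\varphi+\lambda\varphi=\varphi^{s-1}$. It is unique, and $L=-\frac1{2m}\Delta+\lambda-(s-1)\varphi_\lambda^{s-2}$ is injective on radial $H^1$ functions \cite{Kw,We}. By scaling, $\|\varphi_\lambda\|_2^2=C\lambda^{2/(s-2)-3/2}$, and the exponent is not zero. Choose $\lambda$ with $\|\varphi_\lambda\|_2=1$. We have
\[
L\partial_\lambda\varphi_\lambda=-\varphi_\lambda,\qquad\langle\varphi_\lambda,\partial_\lambda\varphi_\lambda\rangle\ne0 .
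\]
So $\varphi_\lambda e_1$ is a nondegenerate critical point of $\E$ on the radial sphere. The inverse function theorem gives \eqref{pers} for $\mathcal C=\{\varphi_\lambda e_1\}$. Now apply Proposition \ref{P2} and Theorem \ref{T5}(b).\qed

\section*{Appendix}

Write $\Gamma=\Gamma_1+\Gamma_2$, with $\Gamma_1=\Gamma1_{\Gamma>1}$. Then $\Gamma_1\in L^p$ for $1\le p<3/\tau$, and $\Gamma_2\in L^p$ for $3/\tau<p\le\infty$.

\begin{proof}[Proof of Lemma \ref{L1}]
Put $\mathsf a(z)=\zeta_M(|z|)^s$ and $\mathsf b(z)=\zeta_M(|z|)^\kappa$. These functions are $O(|z|^2)$, are constant for large $|z|$, and have H\"older continuous second derivatives. Moreover, $\mathsf a''(0)=0$. Let $W=\Gamma*(K\mathsf b(u))$. Differentiation along lines gives
\[
\tfrac12d^2\N^M(u)[v,v]=\int\Big(\frac Ps\mathsf a''(u)+\frac{KW}\kappa\mathsf b''(u)\Big)[v,v]+\frac1\kappa\int\Gamma*(K\mathsf b'(u)v)\,K\mathsf b'(u)v .
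\]
Consider the coefficients
\[
K\mathsf b(u)\in L^p\ (1<p<\infty),\qquad K\mathsf b'(u)\in L^q\ (2<q<\infty),\qquad P\mathsf a''(u),\ K\mathsf b''(u)\in L^3+L^\infty .
\]
On $L^2$-bounded sets, they are uniformly bounded in these spaces and in $L^\infty$. They are also H\"older continuous in these spaces as functions of $u\in L^2$. For the first two, interpolate the Lipschitz bounds in $L^1$ and $L^2$ with $L^\infty$. For the last two, use a pointwise bound by $C|u-w|^\gamma\in L^{2/\gamma}$, with $\gamma\le2/3$.

It follows that $W\in C_0(\R^3)$ is bounded and H\"older continuous in $u$. By the Young and H\"older inequalities, the nonlocal term is at most $C\sum_{i=1,2}\|K\mathsf b'(u)\|_{q_i}^2\|v\|_2^2$, for some $2<q_i<\infty$. Since $H^{1/2}\subset L^2\cap L^3$, we obtain the bound and the H\"older estimate for $d^2\N^M$. In particular, $\N^M\in C^2$.

The functions $P\mathsf a''(u)$, $KW\mathsf b''(u)$ and $K\mathsf b'(u)$ can be approximated in the above spaces by bounded compactly supported ones. So $d^2\N^M(u)$ is compact, by Rellich's theorem. The potential of $\N^M$ is $P\mathsf a_1(u)+KW\mathsf b_1(u)$, where $\mathsf a_1,\mathsf b_1$ are bounded and H\"older continuous and $\mathsf a_1(0)=0$. The same estimates apply to it.

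Under (Van) or (Rad), $h_n\rightharpoonup h$ implies $(P+K)|h_n-h|\to0$ in $L^3$. So all the coefficients converge in measure. By the uniform bounds, they converge in the spaces listed above. Also $P\mathsf a(h_n)$ converges in $L^1$, since it is bounded in $L^{2/s}\cap L^\infty$. Thus $\N^M(h_n)$, $d\N^M(h_n)$, $d^2\N^M(h_n)$ and the potentials converge. The chain rule gives all the statements for $\chi\circ\N^M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
By (Sub), both $s$ and $r_\tau\kappa$ lie in $(2,6)$. The map $h\mapsto|h|^s$ from $L^s$ to $L^1$, and the map $h\mapsto|h|^\kappa$ from $L^{r_\tau\kappa}$ to $L^{r_\tau}$, are $C^{2,\gamma}$ on bounded sets. By the weak Young inequality, so is $\N$. For $p\in\{s,\kappa\}$, $0\le j\le2$ and $\eps>0$,
\[
\big|D^j\big(\zeta_M(|z|)^p-|z|^p\big)\big|\le CM^{-\eps}|z|^{p+\eps-j}.
\]
Choose $\eps$ with $s+\eps\le6$ and $r_\tau(\kappa+\eps)\le6$. Then $\N^M-\N=O(M^{-\eps})$ in $C^2$ on bounded sets, which proves (i).

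Under (Van) or (Rad), the linear map $h\mapsto(P^{1/s}h,K^{1/\kappa}h)$ is compact from $H$ to $L^s\times L^{r_\tau\kappa}$. Since $\N$ factors through it, (iii) follows.

For (ii), $V_1$ is continuous into $L^{6/(s-2)}$, and $6/(s-2)>3/2$. The map $h\mapsto K|h|^\kappa$ is continuous into $L^1\cap L^{6/\kappa}$. Convolution with $\Gamma_2$ maps this space into $C_0$. Convolution with $\Gamma_1$ maps it into $L^q$, where $1/q=\max\{0,\tau/3+\kappa/6-1\}+\eps$ and $\eps>0$ is small. Finally, $|h|^{\kappa-2}\in L^{6/(\kappa-2)}$, and
\[
\frac1q+\frac{\kappa-2}6=\max\Big\{\frac{\kappa-2}6,\frac{\tau+\kappa-4}3\Big\}+\eps<\frac23 .
\]
All these maps are bounded on bounded sets. The spaces $C_0$ and $L^p$, for $3/2<p<\infty$, embed in $\mathcal Z$. This proves (ii).
\end{proof}

\noindent\textbf{Future remark.} Three questions are not settled here. (1) For nonradial potentials and $s>10/3$, we do not know whether the gradient bound on $P$ and the conditions on $K$ in Theorem \ref{T3}(b) can be removed. (2) We have no upper bound on the speed of convergence at a degenerate limit. (3) Nonlocal terms with $\kappa<2$ are not of class $C^2$, and our method does not cover them.

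\end{document}
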